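\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ab}{^{\mathrm{x}}}

\title{Dimers on Rail Yard Graphs with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

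\begin{document}

\begin{abstract}
  We study the dimer model on a rail yard graph with arbitrary positive
  edge weights and arbitrary fixed boundary states. We obtain a hook-type
  product formula for the partition function, an exact criterion for its
  finiteness, and a finite recursion for the inverse Kasteleyn matrix.

  For Fock's weights on an M-curve of any genus, these results take a
  closed form. The criterion is an ordering of angles, the partition
  function is a product of prime forms and theta functions, and the
  inverse Kasteleyn matrix is a double contour integral. The formulas of
  Boutillier, Bouttier, Chapuy, Corteel and Ramassamy are a special case
  in genus zero.

  Every vertically periodic weighting is of Fock's type. Moreover, every
  weighting with finite partition function has, in any given horizontal
  strip, exactly the law of a Fock weighting.
\end{abstract}

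\maketitle

\section{Introduction}

Rail yard graphs were introduced by Boutillier, Bouttier, Chapuy, Corteel
and Ramassamy \cite{BBCCR} as a dimer realization of the Schur process of
Okounkov and Reshetikhin \cite{OR}. They contain skew plane partitions,
pyramid partitions and domino tilings of the Aztec diamond. The main
results of \cite{BBCCR} are a product formula for the partition function
and a double contour integral for the inverse Kasteleyn matrix. Both
require a single weight per column and pure boundary conditions. The
authors note that their method does not seem to reach two-periodic
weights, and they leave open the computation of the kernel for other fixed
boundary states. In this paper we remove both restrictions.

Much has been learnt about non-uniform weights since then. Berggren and
Duits \cite{BD} treated vertically periodic transition matrices that are
regular on the unit circle. Their kernel is expressed through a matrix
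Wiener--Hopf factorization, which can be computed step by step with the
commutation relations of Lam and Pylyavskyy \cite{LP}. Chhita and Duits
\cite{CD} identified these refactorizations, on the Aztec diamond with
general weights, with domino shuffling \cite{Propp}. Processes with
rational, space-dependent weights were solved in \cite{ABPW,Assiotis}, and
Kamioka \cite{Kamioka} derived product formulas for bounded reverse plane
partitions from solutions of the discrete Toda equation.

The closest results use the weights of Fock \cite{Fock}, developed in
\cite{BCT,BBS}. Following Berggren and Borodin \cite{BB}, Boutillier and
de Tili\`ere \cite{BT} computed the partition function and the inverse
Kasteleyn matrix of the Aztec diamond with Fock's weights, and showed that
every weighting of that graph is of this type. Berggren, Borodin and
George \cite{BBG} extended the contour integral to astroidal zig-zag
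graphs. All these graphs are finite. As for boundary conditions, Imamura
and Sasamoto \cite{IS} treated the Schur process with one fixed non-empty
end, and Petrov \cite{Petrov} treated a class of polygons with uniform
weights. Periodic and free boundaries, which we do not consider, are the
subject of \cite{Borodin,BBNV}.

A rail yard graph usually has infinitely many dimer coverings, and this
causes three difficulties that do not occur on a finite graph. The
partition function may diverge. The Kasteleyn matrix may have many
inverses, so it is not enough to check that a candidate is one of them.
Finally, there are infinitely many independent weights, and no single
curve accounts for all of them. We handle the first two difficulties by a
commutation relation valid for all weights, and the third by replacing the
far parts of the graph with equivalent finite pieces. The shape of our
integrand is that of \cite{BT,BBG}, and the use of Fay's identity to
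produce functions in the kernel comes from \cite{Fock,BCT}. The passage to
general boundary states is standard linear algebra, once the kernel is
known at the boundary.

The paper is organized as follows. Section~\ref{sec:main} contains the
definitions and the statements. Section~\ref{sec:transfer} proves the
commutation relation and the product formula, and Section~\ref{sec:kernel}
constructs the inverse Kasteleyn matrix. Section~\ref{sec:fock} evaluates
both for Fock's weights. Section~\ref{sec:general} reduces periodic
weights, and then arbitrary weights, to that case.
Section~\ref{sec:conc} lists what remains open.

\section{Basic definitions and main results}\label{sec:main}

\subsection{Rail yard graphs and their coverings}

Fix integers $\ell\le r$. Each \emph{column} $m\in[\ell..r]$ carries a
letter $a_m\in\{L,R\}$ and a sign $b_m\in\{+,-\}$. Put $\eps_m=1$ if
$a_m=L$ and $\eps_m=-1$ if $a_m=R$. The rail yard graph $G$ has vertex set
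$[2\ell-1..2r+1]\times(\Z+\hf)$. A vertex is even or odd according to its
abscissa, which we denote by a superscript $\mathrm{x}$. The even vertex
$(2m,y)$ is joined by \emph{horizontal} edges to $(2m\pm1,y)$, and by a
\emph{diagonal} edge to $(2m-\eps_m,y+b_m)$, signs being read as $\pm1$.
The \emph{height} of a diagonal edge is the ordinate of its midpoint, an
integer. We call the odd vertex $(2m-1,y)$ the \emph{site} $(m,y)$, and
$m\in[\ell..r+1]$ its \emph{time}. A \emph{box} is a pair of columns $i<j$
with $b_i=+$ and $b_j=-$.

A \emph{Maya diagram of charge $n$} is a subset of $\Z+\hf$ obtained from
the vacuum $\bv_n=\{y<n\}$ by moving finitely many elements. Let $\bl,\br$
be Maya diagrams of the same charge. A \emph{covering with boundary states
$\bl,\br$} is a matching with finitely many diagonal edges, whose
uncovered vertices are the sites $(\ell,y)$ with $y\in\bl$ and the sites
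$(r+1,y)$ with $y\notin\br$. It is \emph{pure} if $\bl=\br=\bv_0$.

Let $\hG$ be obtained from $G$ by attaching a pendant even vertex
$(2\ell-2,y)$ to each site $(\ell,y)$ with $y<0$, and a pendant even
vertex $(2r+2,y)$ to each site $(r+1,y)$ with $y>0$. The new edges count
as horizontal. Pure coverings are the perfect matchings of $\hG$ with
finitely many diagonal edges. Coverings with boundary states $\bl,\br$ are
the same objects on $\hG\setminus(\cA\cup\cB)$, where
\begin{align*}
 \cA&=\{(2\ell-2,y):y<0,\ y\notin\bl\}\cup\{(2r+2,y):y>0,\ y\in\br\},\\
 \cB&=\{(2\ell-1,y):y>0,\ y\in\bl\}\cup\{(2r+1,y):y<0,\ y\notin\br\}.
\end{align*}
These two finite sets have the same size, because the charges are equal.

Let $\nu$ be a positive function on the edges of $\hG$, and let $C_0$ be
the pure covering without diagonal edges. The weight of a covering $C$ is
$\prod_{e\in C\setminus C_0}\nu(e)/\prod_{e\in C_0\setminus C}\nu(e)$. We
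write $Z_{\bl,\br}$ for the total weight of the coverings with boundary
states $\bl,\br$, and $Z$ for that of the pure ones. When these sums are
finite and nonzero, they define probability measures
$\mathbb{P}_{\bl,\br}$ and $\mathbb{P}$. A \emph{gauge transformation}
multiplies, at each vertex, the weights of the incident edges by a common
positive factor. It changes neither $Z$ nor the measures.

\subsection{Enumeration}

The horizontal edges form a forest, so a gauge transformation makes their
weights equal to $1$. Let $x_m(n)>0$ then be the weight of the diagonal
edge of column $m$ at height $n$. Set $z_{ij}(n)=1$ if $(i,j)$ is not a
box. For a box define, by induction on $j-i$,
\begin{multline}\label{eq:cij}
 c_{ij}(n)=x_i(n)x_j(n)
 \prod_{i<k<j}\frac{z_{ik}(n+\eps_i)\,z_{kj}(n+\eps_j)}{z_{ik}(n)\,z_{kj}(n)}\\
 \times\prod_{i<k<k'<j}\frac{z_{kk'}(n+1)\,z_{kk'}(n-1)}{z_{kk'}(n)^2},
\end{multline}
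\begin{equation}\label{eq:zij}
 z_{ij}(n)=\begin{cases}
  1+c_{ij}(n)&\text{if }a_i\ne a_j,\\[2pt]
  \displaystyle\sum_{k\ge0}\ \prod_{s=0}^{k-1}c_{ij}(n+s\eps_i)&\text{if }a_i=a_j.
 \end{cases}
\end{equation}
Such a series converges for one $n$ if and only if it converges for all
$n$.

\begin{thm}\label{thm:hook}
  For any positive weights, $Z$ is finite if and only if all the series
  \eqref{eq:zij} converge. In that case $Z=\prod_{i<j}z_{ij}(0)$.
\end{thm}

If $x_m(n)$ does not depend on $n$, then $c_{ij}=x_ix_j$ and we recover
\cite[Theorem~1]{BBCCR}.

\subsection{Correlations}

For an odd vertex $\beta$ and an even vertex $\alpha$ joined by an edge
$e$, put $\cK(\beta,\alpha)=-\nu(e)$ if $e$ is horizontal with $\alpha$ as
its right end, and $\cK(\beta,\alpha)=\nu(e)$ otherwise. All other entries
are zero. These are the Kasteleyn signs of \cite[Section~4.5]{BBCCR}. Let
$\cK_N$ be the restriction of $\cK$ to the finite graph $\hG_N$ induced by
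the vertices with $|y|<N$.

\begin{thm}\label{thm:corr}
  Suppose that $Z<\infty$.
  \begin{enumerate}
  \item The matrices $\cK_N^{-1}$ converge entrywise to an inverse $\cC$
    of $\cK$, and for distinct edges $e_i=(\alpha_i,\beta_i)$,
    \begin{equation}\label{eq:det}
      \mathbb{P}(e_1,\dots,e_s\text{ are covered})
      =\prod_{i=1}^s\cK(\beta_i,\alpha_i)\,
      \det_{1\le i,j\le s}\cC(\alpha_i,\beta_j).
    \end{equation}
    When the horizontal weights are $1$, each entry of $\cC$ is a rational
    function of finitely many $x_m(n)$ and $z_{ij}(n)$, computed by the
    recursion of Section~\ref{sec:kernel}.
  \item For all boundary states, $Z_{\bl,\br}=Z\,|\det\cC(\cA,\cB)|$. If
    this number is nonzero, then \eqref{eq:det} holds for
    $\mathbb{P}_{\bl,\br}$ with $\cC$ replaced by
    \[
      \cC_{\bl,\br}(\alpha,\beta)=\cC(\alpha,\beta)
      -\cC(\alpha,\cB)\,\cC(\cA,\cB)^{-1}\,\cC(\cA,\beta).
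    \]
  \end{enumerate}
  If $Z=\infty$, then every $Z_{\bl,\br}$ is zero or infinite.
\end{thm}

The size of the matrix $\cC(\cA,\cB)$ depends only on the boundary states,
and not on the number of columns.

\begin{rem}\label{rem:infinite}
  In \cite{BBCCR}, $\ell$ and $r$ may be infinite. A pure covering is then
  a pure covering of finitely many columns, extended horizontally. By
  monotone convergence, Theorem~\ref{thm:hook} holds as stated, and when
  $Z<\infty$ the probabilities are the limits of those given by
  \eqref{eq:det}. We keep $\ell$ and $r$ finite from now on.
\end{rem}

\subsection{Fock's weights}\label{sec:fockdef}

Let $\Sigma$ be an M-curve, that is, a compact Riemann surface of genus
$g\ge0$ with an antiholomorphic involution that fixes $g+1$ circles. Let
$A_0$ be one of these circles, and normalize the holomorphic differentials
on the other ones. Fix $t\in\R^g$ and an open arc $I\subset A_0$, with a
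simply connected neighbourhood $\cU$ and a coordinate on $\cU$ that
identifies $I$ with a real interval. For a divisor $X$ of degree $0$
supported in $\cU$, write $\theta(X)$ for the value of the Riemann theta
function at $t$ plus the Abel image of $X$, computed along paths in $\cU$.
Let $E(z,w)$ be the prime form in this coordinate. It has the sign of
$w-z$ on $I\times I$. In genus $0$, $\theta=1$ and $E(z,w)=w-z$.

Choose \emph{angles} $u_y,v_y$ for $y\in\Z+\hf$, and $\xi_m$ for
$m\in[\ell..r]$. We require them to lie in a compact subset of $I$, with
$\sup u_y<\inf v_y$ and
\begin{equation}\label{eq:sep}
 \xi_m<\inf u_y\ \text{ if }a_m=R,\qquad
 \sup u_y<\xi_m<\inf v_y\ \text{ if }a_m=L.
\end{equation}
We treat the angles as distinct labels even when their values coincide.
Define divisors $U(n),V(n)$, for $n\in\Z$, by $U(0)=V(0)=0$,
$U(n+1)-U(n)=u_{n+1/2}$ and $V(n+1)-V(n)=v_{n+1/2}$. Put
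$s_m^\pm=\sum_{i<m,\,b_i=\pm}\eps_i$. To the face containing the point
$(2m-1,n)$ we attach the divisor of degree zero
\[
 F_m(n)=U(n-s_m^-)-V(n+s_m^+)+\sum_{i<m}\eps_i\xi_i .
\]
For $m=\ell$ and $m=r+1$, we regard the points $(2m-1,n)$ as lying in
distinct boundary faces. We have
\begin{equation}\label{eq:incr}
 F_{m+1}(n)-F_m(n)=\eps_m\bigl(\xi_m-\eta_m(n)\bigr),\quad
 \eta_m(n)=\begin{cases}v_{n+s_m^++\eps_m/2}&\text{if }b_m=+,\\
 u_{n-s_m^--\eps_m/2}&\text{if }b_m=-.\end{cases}
\end{equation}

The site $(m,y)$ has the two angles $u=u_{y-s_m^-}$ and $v=v_{y+s_m^+}$.
Its divisor is
\[
 \bd(m,y)=F_m(y-\hf)-v=F_m(y+\hf)-u,
\]
and we put $\bd^*(m,y)=\bd(m,y)+u+v$. The \emph{main edge} of an even
vertex $\alpha$ is its right horizontal edge in an $L$ column, its left
horizontal edge in an $R$ column, and its only edge if $\alpha$ is
pendant. If $(\tau,y)$ is the other end of the main edge, we call $\tau$
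the time of $\alpha$ and set $\bd(\alpha)=\bd^*(\tau,y)$.

Let $\alpha$ be in column $m$, let $u,v$ be the angles of $(\tau,y)$, and
let $\xi=\xi_m$. The faces below and above the main edge have divisors
$\bd(\alpha)-u$ and $\bd(\alpha)-v$. By \eqref{eq:incr}, the third face
around $\alpha$ has divisor $\bd(\alpha)-\xi$. Orient each edge from its
odd end $\beta$ to $\alpha$, and write $\bd(\alpha)-\lambda$ and
$\bd(\alpha)-\lambda'$ for the faces on its right and on its left. Then
$\bd(\beta)=\bd(\alpha)-\lambda-\lambda'$, and the pair
$(\lambda,\lambda')$ is as follows.
\begin{equation}\label{eq:table}
 \begin{array}{c|cccc}
   &L+&L-&R+&R-\\\hline
  \text{left edge}&(u,\xi)&(\xi,v)&(u,v)&(u,v)\\
  \text{right edge}&(v,u)&(v,u)&(\xi,u)&(v,\xi)\\
  \text{diagonal edge}&(\xi,v)&(u,\xi)&(v,\xi)&(\xi,u)
 \end{array}
\end{equation}
The pair is $(v,u)$ for a pendant edge on the left, and $(u,v)$ for one on
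the right. \emph{Fock's weight} of the edge is
\begin{equation}\label{eq:fock}
 \nu(e)=\frac{|E(\lambda,\lambda')|}
 {\theta(\bd(\alpha)-\lambda)\,\theta(\bd(\alpha)-\lambda')}.
\end{equation}
Write $\eta_m=\eta_m(0)$ and
\[
 P=\sum_{j:\,b_j=-}\eps_j(\xi_j-\eta_j).
\]

\begin{thm}\label{thm:fockZ}
  For Fock's weights, $Z$ is finite if and only if
  \begin{equation}\label{eq:order}
    \eps_i(\xi_i-\xi_j)>0\quad\text{for every box }(i,j).
  \end{equation}
  In that case
  \begin{multline}\label{eq:fockZ}
    Z=\frac{\theta(P)}{\theta(F_{r+1}(0))}
    \prod_{i:\,b_i=+}\frac{\theta(F_{i+1}(0))}{\theta(F_i(0))}\\
    \times\prod_{\text{boxes }(i,j)}
    \left|\frac{E(\xi_i,\eta_j)E(\eta_i,\xi_j)}
    {E(\xi_i,\xi_j)E(\eta_i,\eta_j)}\right|^{\eps_i\eps_j}.
  \end{multline}
\end{thm}

Condition \eqref{eq:order} follows from \eqref{eq:sep} when $a_i\ne a_j$.

Put $\sigma_\lambda=-1$ if the angle $\lambda$ is some $v_y$ or belongs to
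an $L+$ column, and $\sigma_\lambda=1$ otherwise. For
$X=\sum n_\lambda\lambda$, let
$E_X(z)=\prod(\sigma_\lambda E(\lambda,z))^{n_\lambda}$.

\begin{thm}[Dimer correlations]\label{thm:fockC}
  For Fock's weights satisfying \eqref{eq:order}, and for all even
  $\alpha$ and odd $\beta$ in $\hG$,
  \begin{multline}\label{eq:fockC}
    \cC(\alpha,\beta)=\frac1{(2i\pi)^2}\oint_{C_z}\oint_{C_w}
    \frac{\theta(\bd(\alpha)-z)\,\theta(P+z-w)\,\theta(\bd(\beta)+w)}
    {\theta(P)\,E(w,z)}\\
    \times\frac{E_{\bd(\beta)-P}(w)}{E_{\bd(\alpha)-P}(z)}\,dw\,dz .
  \end{multline}
  Here $C_z$ and $C_w$ are disjoint, positively oriented simple loops in
  $\cU$ that enclose every $u_y$ and no $v_y$, and:
  \begin{enumerate}
  \item[(i)] $C_z$ encloses the angles of the $R-$ columns $j$ with
    $2j\ge\alpha\ab$, and not those of the $L+$ columns $i$ with
    $2i\le\alpha\ab$;
  \item[(ii)] $C_w$ encloses the angles of the $L-$ columns $j$ with
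    $2j>\beta\ab$, and not those of the $R+$ columns $i$ with
    $2i<\beta\ab$;
  \item[(iii)] $C_z$ surrounds $C_w$ if $\alpha\ab<\beta\ab$, and $C_w$
    surrounds $C_z$ otherwise.
  \end{enumerate}
  Such loops always exist.
\end{thm}

Pendant vertices are allowed in \eqref{eq:fockC}. By
Theorem~\ref{thm:corr}, the formula therefore gives the partition function
and the correlations for all boundary states.

\begin{rem}
  Take $g=0$, $u_y=0$, $v_y=\infty$, and $\xi_m=1/x_m$, $x_m$, $-1/x_m$,
  $-x_m$ for the types $L+$, $L-$, $R+$, $R-$. A M\"obius map brings these
  points into an interval. The weights are gauge equivalent to
  $x_m(n)=x_m$, and \eqref{eq:order} says that $x_ix_j<1$ for the boxes
  with $a_i=a_j$. Theorems~\ref{thm:fockZ} and~\ref{thm:fockC} then become
  Theorems~1 and~5 of \cite{BBCCR}.
\end{rem}

\subsection{The scope of Fock's weights}

Our last result says that \eqref{eq:fockC} describes the local statistics
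of every weighting.

\begin{thm}\label{thm:univ}
  \begin{enumerate}
  \item Every positive weighting of $G$ that is periodic in the vertical
    direction is gauge equivalent to a Fock weighting.
  \item Let $\nu$ be any positive weighting with $Z<\infty$, and let
    $N\ge1$. There is a Fock weighting satisfying \eqref{eq:order} under
    which the covered edges of $\hG_N$ have exactly the same law as under
    $\nu$. The laws also agree for all boundary states that have a
    covering and differ from $\bv_0$ only in $|y|<N$.
  \end{enumerate}
\end{thm}

\begin{rem}\label{rem:sharp}
  One cannot ask for a single Fock weighting that is gauge equivalent to
  $\nu$. The faces at heights $|n|\le N$ carry $(r-\ell)(2N+1)$
  independent gauge invariants. For Fock's weights of a fixed genus, these
  are smooth functions of at most $4N+O(1)$ real parameters. Suppose that
  $r-\ell\ge3$, and let the $x_m(n)$ be independent and uniform in
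  $(0,\hf)$. Then $Z<\infty$, and almost surely the weighting is not gauge
  equivalent to a Fock weighting of any genus.
\end{rem}

\section{Transfer matrices}\label{sec:transfer}

This section proves Theorem~\ref{thm:hook}. As in \cite{BBCCR}, we move
the $-$ columns to the left of the $+$ columns. The new feature is that
each exchange modifies the weights.

\subsection{Reminders}

Matrices are indexed by $\Z+\hf$, and $\Delta,\Delta',\dots$ denote
positive diagonal matrices. Let $p=(p_n)_{n\in\Z}$ be nonnegative. Let $S$
be the matrix whose only nonzero entries are $S(n-\hf,n+\hf)=p_n$ for the
sign $+$, or $S(n+\hf,n-\hf)=p_n$ for the sign $-$. Put $\bar A(p)=1+S$
for the letter $R$, and $\bar A(p)=(1-S)^{-1}$ for the letter $L$. A
\emph{column matrix} is a matrix $\Delta\bar A(p)\Delta'$. It is upper
triangular for the sign $+$ and lower triangular for the sign $-$. We call
it \emph{finitary} if $p$ has finite support.

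Let $A$ be a column matrix, $f,f'$ column vectors and $g,g'$ row vectors.
For the letter $L$, we read $f=Af'$ as $A^{-1}f=f'$, and $gA=g'$ as
$g=g'A^{-1}$. We call this the \emph{local sense}. Such relations involve
only finite sums.

A weighting $\nu$ defines a \emph{word} $\bA=(A_\ell,\dots,A_r)$ of column
matrices, as follows. Let $\kappa(\alpha)$ be the weight of the main edge
of $\alpha=(2m,y)$. For a function $f$ on sites, put $f_m(y)=f(m,y)$. Then
$A_m$ is determined by
\begin{equation}\label{eq:word}
 \frac1{\kappa(\alpha)}\sum_\beta f(\beta)\cK(\beta,\alpha)=
 \begin{cases}(A_mf_{m+1}-f_m)(y)&\text{if }a_m=R,\\
 (f_{m+1}-A_m^{-1}f_m)(y)&\text{if }a_m=L.\end{cases}
\end{equation}
If the horizontal weights are $1$, then $A_m=\bar A(x_m)$. A gauge
transformation replaces $A_m$ by $\Delta_mA_m\Delta_{m+1}^{-1}$.

Let $\bl=\{l_1>l_2>\cdots\}$ and $\br=\{r_1>r_2>\cdots\}$ have charge $n$.
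Put
\[
 \Gamma(A)(\bl,\br)=
 \frac{\det_{i,j\le k}A(l_i,r_j)}{\prod_{i\le k}A(n-i+\hf,n-i+\hf)} .
\]
By triangularity, this does not depend on $k$ once $k$ is large. Suppose
that the horizontal weights are $1$. A covering is encoded by one Maya
diagram at each time \cite[Section~3.2]{BBCCR}, and its elements move as
particles along disjoint paths. A particle moves in the direction $b_m$,
by at most one step in an $R$ column and by any number of steps in an $L$
column. Each step uses the diagonal edge at the height that it crosses.
The Lindstr\"om--Gessel--Viennot lemma thus gives
$Z_{\bl,\br}=(\Gamma(A_\ell)\cdots\Gamma(A_r))(\bl,\br)$. For any word, we
put
\[
 Z_n(\bA)=(\Gamma(A_\ell)\cdots\Gamma(A_r))(\bv_n,\bv_n).
\]
This quantity is gauge invariant, so $Z=Z_0(\bA)$ for all weights. All
terms are nonnegative, and sums may be rearranged freely.

\subsection{The commutation relation}

Let $A=\Delta\bar A(p)$ have sign $+$ and $B=\bar B(q)\Delta'$ have sign
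$-$. Let $\eps,\eps'\in\{\pm1\}$ encode their letters, and put
\begin{equation}\label{eq:cn}
 c_n=p_nq_n=
 \frac{A(n-\hf,n+\hf)\,B(n+\hf,n-\hf)}{A(n-\hf,n-\hf)\,B(n-\hf,n-\hf)} .
\end{equation}
Let $T_n=(\Gamma(A)\Gamma(B))(\bv_n,\bv_n)$. If $\eps\ne\eps'$, only the
top particle can move, and by one step only. For two $L$ columns, the top
particle moves by any number of steps. For two $R$ columns, the lowest
hole does. Hence
\begin{equation}\label{eq:T}
 T_n=1+c_n\ \text{ if }\eps\ne\eps',\qquad
 T_n=\sum_{k\ge0}\prod_{s=0}^{k-1}c_{n+s\eps}=1+c_nT_{n+\eps}
 \ \text{ if }\eps=\eps'.
\end{equation}
Suppose that all $T_n$ are finite. Define $p'$, $q'$ and a diagonal matrix
$D$ by
\begin{equation}\label{eq:swap}
 p'_n=p_n\frac{T_{n+\eps}}{T_n},\qquad
 q'_n=q_n\frac{T_{n+\eps'}}{T_n},\qquad
 D(y)=\frac{T_{y+1/2}}{T_{y-1/2}} .
\end{equation}
A \emph{swap} of $(A,B)$ is a pair $B'=\Delta\bar B(q')D\Delta_0$,
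$A'=\Delta_0^{-1}\bar A(p')\Delta'$, for any $\Delta_0$. By the
\emph{local identity} for $A,B,B',A'$ we mean the following equality of
tridiagonal matrices, chosen according to the letters of $A$ and $B$:
\begin{equation}\label{eq:local}
\begin{aligned}
 RR:&\ \ AB=B'A', &\qquad LL:&\ \ B^{-1}A^{-1}=A'^{-1}B'^{-1},\\
 LR:&\ \ A^{-1}B'=BA'^{-1},& RL:&\ \ B'^{-1}A=A'B^{-1}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:swap}
  Suppose that all $T_n$ are finite. Let $B',A'$ be column matrices of the
  same types as $B,A$. Then $(B',A')$ is a swap of $(A,B)$ if and only if
  the local identity holds and
  \begin{equation}\label{eq:diag}
    \frac{A'(y,y)B'(y,y)}{A(y,y)B(y,y)}=\frac{T_{y+1/2}}{T_{y-1/2}}
    \quad\text{for all }y.
  \end{equation}
  In that case, on diagrams of charge $n$,
  \begin{equation}\label{eq:comm}
    \Gamma(A)\Gamma(B)=T_n\,\Gamma(B')\Gamma(A').
  \end{equation}
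\end{lem}

\begin{proof}
  Removing diagonal factors, we may assume that $A=\bar A(p)$,
  $B=\bar B(q)$, $B'=\bar B(q')D$ and $A'=\bar A(p')$, for some $p'$, $q'$
  and $D$. Then \eqref{eq:diag} says that $D$ is as in \eqref{eq:swap}. In
  each of the four cases, the off-diagonal entries of \eqref{eq:local}
  read
  \[
   p'_n=p_nD(n+\eps/2)^{\eps},\qquad q'_n=q_nD(n+\eps'/2)^{\eps'} .
  \]
  These are the other two formulas of \eqref{eq:swap}. Given them, the
  diagonal entries of \eqref{eq:local} read
  \begin{align*}
   RR:&\quad 1+c_{y+1/2}=D(y)+c_{y-1/2}/D(y-1),\\
   LL:&\quad 1+c_{y-1/2}=1/D(y)+c_{y+1/2}D(y+1),\\
   LR,\ RL:&\quad 1+c_{y+1/2}=D(y)(1+c_{y-1/2}).
  \end{align*}
  All of them follow from \eqref{eq:T}. This proves the first claim.

  If $A$ and $B$ are finitary, the four matrices equal the identity
  outside a finite block, and $AB=B'A'$. The Cauchy--Binet formula gives
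  \eqref{eq:comm}, because the normalizations of the two sides differ by
  $\prod_{y<n}D(y)=T_n$.

  In general, replace $p_n$ and $q_n$ by $0$ for $|n|\ge N$, and let
  $N\to\infty$. The left side of \eqref{eq:comm} and the numbers $T_n$
  converge monotonically. Each entry of $\Gamma(B')\Gamma(A')$ is a sum
  over a fixed finite set of intermediate diagrams, since the particles
  first move down and then up. So the right side converges as well.
\end{proof}

\begin{rem}\label{rem:div}
  Suppose that $p,q$ are positive and that the series \eqref{eq:T}
  diverges. Then every nonzero entry of $\Gamma(A)\Gamma(B)$ is infinite.
  Indeed, in any intermediate diagram that contributes, we may push the
  top particle further up (case $LL$) or the lowest hole further down
  (case $RR$). This produces a tail of the series.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:hook}}

Call a word \emph{sorted} if its $-$ columns precede its $+$ columns. A
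sorted word has $Z_n=1$. Any word is sorted by one swap for each box.

We sort the word $(\bar A(x_m))_m$ by treating the columns
$i=r,r-1,\dots,\ell$ in turn. Before step $i$, the columns to the right of
$i$ have been replaced by unitriangular $-$ matrices, followed by a
diagonal matrix and by $+$ matrices. If $b_i=-$, there is nothing to do.
If $b_i=+$, we swap column $i$ with each $-$ column $j>i$, from left to
right. Let $\tilde z_{ij}(n)$ be the factor $T_n$ of this swap, and put
$\tilde z_{ij}=1$ if $(i,j)$ is not a box. At the end of the step, we push
the new diagonal matrices to the right of all the $-$ matrices. For this
we use
\[
 D\bar B(q)=\bar B(\tilde q)D,\qquad
 \tilde q_n=q_n\frac{D(n+\hf)}{D(n-\hf)}=q_n\frac{T_{n+1}T_{n-1}}{T_n^2}.
\]
By \eqref{eq:swap}, when column $i$ meets column $j$ their parameters are
\begin{align*}
 p_n&=x_i(n)\prod_{i<k<j}\frac{\tilde z_{ik}(n+\eps_i)}{\tilde z_{ik}(n)},\\
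 q_n&=x_j(n)\prod_{i<k<j}\Biggl(\frac{\tilde z_{kj}(n+\eps_j)}{\tilde z_{kj}(n)}
 \prod_{k<k'<j}\frac{\tilde z_{kk'}(n+1)\tilde z_{kk'}(n-1)}{\tilde z_{kk'}(n)^2}\Biggr),
\end{align*}
and no diagonal matrix separates them. Comparing with \eqref{eq:cij} and
\eqref{eq:zij}, we get $\tilde z_{ij}=z_{ij}$ by induction. If all the
series converge, \eqref{eq:comm} gives
\begin{equation}\label{eq:Zn}
 Z_n(\bA)=\prod_{i<j}z_{ij}(n)<\infty\quad\text{for every }n.
\end{equation}
Otherwise, we stop at the first divergent series. Then \eqref{eq:comm} and
Remark~\ref{rem:div} show that every nonzero $Z_{\bl,\br}$ is infinite,
and in particular $Z=\infty$. This also proves the last sentence of
Theorem~\ref{thm:corr}. \qed

\section{The inverse Kasteleyn matrix}\label{sec:kernel}

We now follow the inverse Kasteleyn matrix through the swaps. This proves
Theorem~\ref{thm:corr}, and gives a way of recognizing $\cC$ among the
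inverses of $\cK$.

\subsection{The kernel of a word}

Let $\Pi$ be the projection onto the negative indices. For a word of
finitary matrices, put $A_{[i,j)}=A_i\cdots A_{j-1}$, $M=A_{[\ell,r+1)}$
and $Q=\Pi(\Pi M\Pi)^{-1}\Pi$. The inverse is taken on the range of $\Pi$,
and it exists because $Z_0\ge1$. Define the Eynard--Mehta kernels
\begin{align*}
 H^+(m',m)&=A_{[m',r+1)}\,Q\,A_{[\ell,m)} &&(m'\ge m),\\
 H^-(m',m)&=A_{[m',r+1)}\,Q\,A_{[\ell,m)}-A_{[m',m)} &&(m'\le m).
\end{align*}
The following relations are immediate. The first two are meant in the
local sense, whenever both sides are defined.
\begin{gather}
 H^\pm(m',m)=A_{m'}H^\pm(m'+1,m),\quad
 H^\pm(m',m)A_m=H^\pm(m',m+1),\label{eq:H1}\\
 H^+(m,m)-H^-(m,m)=1,\label{eq:H2}\\
 \Pi H^-(\ell,m)=0,\qquad(1-\Pi)H^+(r+1,m)=0.\label{eq:H3}
\end{gather}

\begin{lem}\label{lem:middle}
  Let $A=A_{\mu-1}$ have sign $+$ and $B=A_\mu$ have sign $-$, in any
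  word. Let $H^\pm$ satisfy \eqref{eq:H1} and \eqref{eq:H2}. Then every
  entry of $H^\pm$ is an affine combination of finitely many entries of
  the matrices $H^\pm(m',m)$ with $m,m'\ne\mu$. The coefficients depend
  only on $A$ and $B$, rationally and continuously.
\end{lem}

\begin{proof}
  Suppose that $f_{\mu-1}=Af_\mu$ and $f_\mu=Bf_{\mu+1}$ in the local
  sense. If $A$ has letter $L$ or $B$ has letter $R$, one of these
  relations gives $f_\mu$ directly. Otherwise, the equations
  \[
   (Af_\mu)(n-\hf)=f_{\mu-1}(n-\hf),\qquad
   (B^{-1}f_\mu)(n+\hf)=f_{\mu+1}(n+\hf)
  \]
  form a $2\times2$ system for $f_\mu(n\pm\hf)$. Its determinant is a
  positive multiple of $1+c_n$. The same argument applies to row vectors,
  with the letters exchanged.

  This determines $H^\pm(\mu,m)$ and $H^\pm(m',\mu)$ for $m,m'\ne\mu$. We
  then obtain $H^\pm(\mu,\mu)$ from $H^-(\mu-1,\mu)$ and $H^+(\mu+1,\mu)$
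  by the same equations, with an inhomogeneous term given by
  \eqref{eq:H2}.
\end{proof}

Let $\bA$ be a word with positive parameters, such that all $Z_n(\bA)$ are
finite. An \emph{approximation} of $\bA$ is a sequence of finitary words
$\bA^N$ of the same type, converging entrywise to $\bA$, with
$Z_n(\bA^N)\to Z_n(\bA)$ for every $n$. By monotone convergence, setting
the parameters at heights $|n|\ge N$ to zero gives one.

\begin{prop}\label{prop:kernel}
  The kernels of any approximation of $\bA$ converge entrywise to a limit
  $H^\pm$ that depends only on $\bA$. It satisfies
  \eqref{eq:H1}--\eqref{eq:H3}, and has the following properties.
  \begin{enumerate}
  \item A swap of the columns $\mu-1$ and $\mu$ does not change
    $H^\pm(m',m)$ for $m,m'\ne\mu$.
  \item Suppose that $\bA$ is sorted, the $+$ columns being those with
    index at least $\mu$. Then $H^\pm$ is the only solution of
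    \eqref{eq:H1}--\eqref{eq:H3} such that, for fixed $m$ and $y$,
    \begin{equation}\label{eq:support}
      H^\pm(m',m)(y',y)=0\quad\text{if}\quad
      \begin{cases}m'\le\mu\text{ and }y'\ll0,\ \text{ or}\\
      m'\ge\mu\text{ and }y'\gg0.\end{cases}
    \end{equation}
  \end{enumerate}
\end{prop}

\begin{proof}
  We use induction on the number of boxes. Consider first a sorted
  finitary word. Then $M=M_-M_+$, where $M_-=A_{[\ell,\mu)}$ is lower
  triangular and $M_+=A_{[\mu,r+1)}$ is upper triangular. Hence
  $Q=M_+^{-1}\Pi M_-^{-1}$, and
  \begin{equation}\label{eq:sorted}
  \begin{aligned}
   H^+(m',m)&=W(m')\,\Pi\,W(m)^{-1},\\
   H^-(m',m)&=-W(m')\,(1-\Pi)\,W(m)^{-1}.
  \end{aligned}
  \end{equation}
  Here $W(m)=A_{[m,\mu)}$ is lower triangular for $m\le\mu$, and
  $W(m)=A_{[\mu,m)}^{-1}$ is upper triangular for $m\ge\mu$.

  The $(y',y)$ entry of \eqref{eq:sorted} is a sum over an intermediate
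  index $k$. For $H^+$ we have $k<0$, and either $m'\ge\mu$, which forces
  $k\ge y'$, or $m\le m'\le\mu$, which forces $y\le k\le y'$. For $H^-$ we
  have $k>0$, and either $m'\le\mu$, which forces $k\le y'$, or
  $\mu\le m'\le m$, which forces $y'\le k\le y$. The sums are therefore
  finite, with ranges that do not depend on the word. This proves
  convergence and \eqref{eq:support}.

  For uniqueness, fix $(m,y)$ and let $f_{m'}$ be the column $y$ of the
  difference of two solutions. By \eqref{eq:H2}, it is well defined at
  $m'=m$, and it satisfies $f_{m'}=A_{m'}f_{m'+1}$ for all $m'$. A lower
  bidiagonal matrix with nonzero diagonal preserves the least element of a
  support that is bounded below. Since $\Pi f_\ell=0$, we get
  $\Pi f_\mu=0$. Symmetrically, $(1-\Pi)f_\mu=0$. So $f_\mu=0$, and the
  same remark shows that all $f_{m'}$ vanish.

  Now suppose that $\bA$ is not sorted. Swap the columns $\mu-1,\mu$ in
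  $\bA$ and in $\bA^N$, with the same $\Delta_0$, to get $\bA'$ and
  $\bA'^N$. The terms of the nonnegative sum $Z_n(\bA^N)$ converge, and so
  does the total. By Scheff\'e's lemma, every subsum converges too. One of
  these subsums is $T_n^N$, so $T_n^N\to T_n$. Then \eqref{eq:swap} and
  \eqref{eq:comm} show that $\bA'^N$ is an approximation of $\bA'$.

  The two swapped matrices have the same product in $\bA^N$ and in
  $\bA'^N$. So the kernels of these words agree at the times
  $m,m'\ne\mu$, where they converge by induction. By
  Lemma~\ref{lem:middle}, they converge at all times. The relations
  \eqref{eq:H1}--\eqref{eq:H3} involve finite sums, and pass to the limit.
\end{proof}

Thus $H^\pm$ is computed by \eqref{eq:sorted}, followed by one application
of Lemma~\ref{lem:middle} for each box. Along the swaps of
Section~\ref{sec:transfer}, all coefficients are rational in the $x_m(n)$
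and $z_{ij}(n)$.

\subsection{Proof of Theorem~\ref{thm:corr}}

By \eqref{eq:Zn}, Proposition~\ref{prop:kernel} applies to the word of
$\nu$. For $\alpha$ of time $\tau$ and ordinate $y$, and for
$\beta=(m',y')$, put
\begin{equation}\label{eq:CH}
 \cC(\alpha,\beta)=\frac1{\kappa(\alpha)}\,H^\pm(m',\tau)(y',y),
\end{equation}
with the sign $+$ if $\alpha\ab<\beta\ab$ and the sign $-$ otherwise. We
check that $\sum_\beta\cC(\alpha,\beta)\cK(\beta,\alpha')
=\delta_{\alpha,\alpha'}$. If $\alpha'$ is not pendant, this follows from
\eqref{eq:word} and \eqref{eq:H1}, together with \eqref{eq:H2} when
$\alpha'$ is in the column of $\alpha$. If $\alpha'$ is pendant, it
follows from \eqref{eq:H3} and \eqref{eq:H2}.

The same computation applies when the diagonal weights at heights
$|n|\ge N$ are set to zero. The graph $\hG_N$ is then disconnected from
the rest, so \eqref{eq:CH} restricts to $\cK_N^{-1}$. Hence
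$\cK_N^{-1}\to\cC$, and $\cC$ is a two-sided inverse of $\cK$. Formula
\eqref{eq:det} holds on $\hG_N$ by \cite{Kenyon}, and it passes to the
limit because $Z<\infty$. This proves (1).

The vertices of $\cA\cup\cB$ lie on the outer face of $\hG_N$, so the
signs remain Kasteleyn signs when these vertices are deleted. By Jacobi's
identity, the deletion multiplies $|\det\cK_N|$ by
$|\det\cK_N^{-1}(\cA,\cB)|$. When this factor is nonzero, the new inverse
is the Schur complement of the block $\cK_N^{-1}(\cA,\cB)$ in
$\cK_N^{-1}$. Letting $N\to\infty$ proves (2). \qed

\section{Fock's weights}\label{sec:fock}

In this section we prove Theorems~\ref{thm:fockZ} and~\ref{thm:fockC}. The
main point is that a swap preserves the family of Fock's weights exactly
when the two angles are in the order \eqref{eq:order}.

\subsection{Reminders}

We use the following classical facts, for which see \cite{Fay} and
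\cite[Section~2]{BCT}. They also hold in genus $0$.
\begin{enumerate}
\item[(F1)] For divisors supported in $I$, $\theta(X)$ lies between two
  positive constants. The function $E$ is holomorphic on $\cU\times\cU$,
  antisymmetric, and real on $I\times I$. It vanishes only on the
  diagonal, where $E(z,w)\sim w-z$.
\item[(F2)] Let $X$ have degree $-2$, and put
  $\langle z,w\rangle=E(z,w)\theta(X+z+w)$. Fay's identity is
  \[
   \langle z_1,z_3\rangle\langle z_2,z_4\rangle=
   \langle z_1,z_2\rangle\langle z_3,z_4\rangle+
   \langle z_1,z_4\rangle\langle z_2,z_3\rangle .
  \]
\item[(F3)] Let $X$ and $X'$ have degrees $-1$ and $1$. Then
  $\theta(X+w)\theta(X'-w)E_{X-X'}(w)\,dw$ extends to a meromorphic
  differential on $\Sigma$, with no poles other than those of $E_{X-X'}$
  in $\cU$. In particular, its residues sum to zero.
\end{enumerate}

\subsection{Functions in the kernel}

For a site $\beta$, an even vertex $\alpha$ and a face divisor $F$, put
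\begin{gather*}
 f_\beta(w)=\theta(\bd(\beta)+w)E_{\bd(\beta)}(w),\qquad
 g_\alpha(z)=\frac{\theta(\bd(\alpha)-z)}{E_{\bd(\alpha)}(z)},\\
 \cS_F=\frac{\theta(F+w-z)}{\theta(F)E(w,z)}\,\frac{E_F(w)}{E_F(z)} .
\end{gather*}
By \eqref{eq:sep}, the number
$\sigma_\lambda\sigma_{\lambda'}E(\lambda,\lambda')$ is negative in the
first row of \eqref{eq:table} and positive in the other two. So
$\cK(\beta,\alpha)$ is given by \eqref{eq:fock} with this number as
numerator. Let $F$ and $F'=F+\lambda-\lambda'$ be the faces on the right
and on the left of the edge. Apply (F2) with $X=F-\lambda'-z$ to the
points $\lambda,\lambda',w,z$. The result is
\begin{equation}\label{eq:key}
 \cS_{F'}-\cS_F=\cK(\beta,\alpha)\,f_\beta(w)\,g_\alpha(z).
\end{equation}

Let $u,v$ be the angles of the site $(m,y)$. Put
\begin{gather*}
 \kappa_m(y)=\frac{E(u,v)}{\theta(F_m(y-\hf))\,\theta(F_m(y+\hf))},\\
 \varphi_m(y;w)=f_{(m,y)}(w),\qquad
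 \varphi_m^*(y;z)=\kappa_m(y)\frac{\theta(\bd^*(m,y)-z)}{E_{\bd^*(m,y)}(z)} .
\end{gather*}
If $\alpha$ has time $\tau$ and ordinate $y$, then
$\kappa(\alpha)=\kappa_\tau(y)$ and
$\varphi^*_\tau(y;z)=\kappa(\alpha)g_\alpha(z)$. We view $\varphi_m$ as a
column vector and $\varphi_m^*$ as a row vector.

\begin{lem}\label{lem:phi}
  In the local sense, $\varphi_m=A_m\varphi_{m+1}$ and
  $\varphi^*_mA_m=\varphi^*_{m+1}$. Moreover, for a loop enclosing every
  $u_y$ and no $v_y$,
  \begin{equation}\label{eq:biorth}
    \frac1{2i\pi}\oint\varphi_m(y';w)\varphi_m^*(y;w)\,dw=\delta_{y,y'} .
  \end{equation}
\end{lem}

\begin{proof}
  Summing \eqref{eq:key} around an even vertex gives
  $\sum_\beta f_\beta\cK(\beta,\alpha)=0$. By \eqref{eq:word}, this is the
  first relation.

  The computation of \eqref{eq:key} with $(\lambda,\lambda')=(u,v)$ gives
  \[
   \cS_{F_m(y-1/2)}-\cS_{F_m(y+1/2)}=\varphi_m(y;w)\varphi_m^*(y;z).
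  \]
  Now sum \eqref{eq:key} over the two edges of column $m$ at a site
  $\beta$. Here $\beta$ has time $m+1$ if $a_m=R$, and time $m$ if
  $a_m=L$. The sum telescopes to the difference between the faces below
  and above $\beta$, with the opposite sign if $a_m=L$. Dividing by
  $f_\beta$ gives the second relation.

  The integrand in \eqref{eq:biorth} can have poles only at the angles
  $u_k$ and $v_k$. If $y'>y$, it has none at the $u_k$. If $y'<y$, it has
  none at the $v_k$, and we use (F3). If $y'=y$, its only pole inside the
  loop is at $u$, and the residue is $1$ by the choice of $\kappa_m(y)$.
\end{proof}

\subsection{Swapping two columns}

Let the columns $m$ and $m+1$ have signs $+$ and $-$, with data
$(\eps,\xi)$ and $(\eps',\xi')$, and with matrices $A$ and $B$. Exchange
the two columns together with their angles, keeping all other data. This
gives a Fock weighting of another rail yard graph. Let $B'$ and $A'$ be
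the matrices of its columns $m$ and $m+1$. The divisors at times other
than $m+1$ are unchanged, and so are $P$ and the other matrices.

Put $\Theta_0(n)=\theta(F_m(n))$ and $\Theta_2(n)=\theta(F_{m+2}(n))$. Let
$\Theta_+(n)$ and $\Theta_-(n)$ be the values of $\theta(F_{m+1}(n))$
before and after the exchange. Write $v(n)=\eta_m(n)$ and
$u(n)=\eta_{m+1}(n)$ for the angles \eqref{eq:incr} before the exchange,
and set
\[
 \gamma=\eps E(\xi',\xi),\qquad
 Y_n=\left|\frac{E(u(n),\xi)E(v(n),\xi')}{E(u(n),v(n))}\right|^{\eps\eps'}
 \frac{\Theta_+(n)\Theta_-(n)}{\Theta_0(n)\Theta_2(n)} .
\]
By (F1) and \eqref{eq:sep}, $Y_n$ lies between two positive constants.

\begin{prop}\label{prop:fockswap}
  The numbers $T_n$ of the pair $(A,B)$ are finite if and only if
  $\gamma>0$. In that case $T_n=\gamma^{-\eps\eps'}Y_n$, and $(B',A')$ is
  a swap of $(A,B)$.
\end{prop}

\begin{proof}
  \emph{Step 1: the numbers $c_n$.} At the vertex $(2j,y)$, let
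  $\delta_j(y)$ be the weight of the diagonal edge, and $h_j(y)$ that of
  the horizontal edge which is not the main one. Put $k=(\eps+\eps')/2$.
  From \eqref{eq:word} and \eqref{eq:cn},
  \[
   c_n=\frac{\delta_m(n-\hf)\,\delta_{m+1}(n+\hf)}
   {h_m(n+\eps/2)\,h_{m+1}(n+\eps'/2)}
   \left(\frac{\kappa_{m+1}(n+\hf)}{\kappa_{m+1}(n-\hf)}\right)^{k}.
  \]
  Write $u,v$ for $u(n),v(n)$, and $\tilde u,\tilde v$ for
  $u(n+k),v(n+k)$. Inserting \eqref{eq:fock}, we get
  \begin{equation}\label{eq:cfock}
   c_n=\left|\frac{E(v,\xi)E(u,\xi')E(\tilde u,\tilde v)}
   {E(\tilde u,\xi)E(\tilde v,\xi')E(u,v)}\right|
   \frac{\Theta_0(n+\eps)\,\Theta_2(n+\eps')\,\Theta_+(n-k)}
   {\Theta_0(n)\,\Theta_2(n)\,\Theta_+(n+k)} .
  \end{equation}

  \emph{Step 2: Fay's identity.} Obtain $X$ from $F_m(n)$ by subtracting
  $v$ if $\eps=1$ and $\xi$ otherwise, and then $u$ if $\eps'=1$ and
  $\xi'$ otherwise. Apply (F2) to the points $u,\xi',\xi,v$, multiply by
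  $\eps$, and use \eqref{eq:sep} for the signs. This gives
  \[
   |E(u,\xi)E(v,\xi')|\,\vartheta_1=\gamma E(u,v)\,\vartheta_2
   +\eps\eps'|E(u,\xi')E(v,\xi)|\,\vartheta_3,
  \]
  where $\vartheta_1=\theta(X+u+\xi)\theta(X+v+\xi')$,
  $\vartheta_2=\theta(X+u+v)\theta(X+\xi+\xi')$ and
  $\vartheta_3=\theta(X+u+\xi')\theta(X+v+\xi)$. By \eqref{eq:incr} and
  the definition of $F_m(n)$, these products are as follows.
  \[
  \begin{array}{c|ccc}
   &\vartheta_1&\vartheta_2&\vartheta_3\\\hline
   \eps=\eps'&\Theta_+(n)\Theta_-(n)&\Theta_0(n)\Theta_2(n)
     &\Theta_+(n-\eps)\Theta_-(n+\eps)\\
   \eps\ne\eps'&\Theta_0(n)\Theta_2(n)&\Theta_+(n)\Theta_-(n)
     &\Theta_0(n+\eps)\Theta_2(n-\eps)
  \end{array}
  \]
  In view of \eqref{eq:cfock}, the identity becomes
  \begin{equation}\label{eq:Yrec}
   Y_n=\gamma+c_nY_{n+\eps}\ \text{ if }\eps=\eps',\qquad
   \gamma Y_n=1+c_n\ \text{ if }\eps\ne\eps'.
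  \end{equation}

  \emph{Step 3: convergence.} If $\eps\ne\eps'$, then $\gamma>0$ and
  $T_n=\gamma Y_n$. If $\eps=\eps'$, put
  $\pi_j=\prod_{s=0}^{j-1}c_{n+s\eps}$. Iterating \eqref{eq:Yrec} gives
  \[
   Y_n=\gamma\sum_{s<j}\pi_s+\pi_jY_{n+j\eps}.
  \]
  If $\gamma\le0$, then $\pi_j\ge Y_n/Y_{n+j\eps}$ is bounded below, and
  $T_n=\infty$. If $\gamma>0$, the partial sums are bounded. Hence
  $\pi_j\to0$ and $T_n=Y_n/\gamma$.

  \emph{Step 4: the swap.} We check the two conditions of
  Lemma~\ref{lem:swap}. The diagonal entries of the matrix of a column are
  $(\kappa(\alpha)/h_j(y))^{\eps_j}$. By \eqref{eq:fock},
  \begin{align*}
   A(y,y)&=\left|\frac{E(u(y+\eps'/2),v(y+\hf))}{E(u(y+\eps'/2),\xi)}\right|^{\eps}
   \frac{\Theta_0(y+\hf)}{\Theta_+(y+\hf)},\\
   B(y,y)&=\left|\frac{E(u(y-\hf),v(y+\eps/2))}{E(v(y+\eps/2),\xi')}\right|^{\eps'}
   \frac{\Theta_+(y-\hf)}{\Theta_2(y-\hf)} .
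  \end{align*}
  To get $A'(y,y)$, replace $u(y+\eps'/2)$ by $u(y-\eps'/2)$ and
  $\Theta_0/\Theta_+$ by $\Theta_-/\Theta_2$. To get $B'(y,y)$, replace
  $v(y+\eps/2)$ by $v(y-\eps/2)$ and $\Theta_+/\Theta_2$ by
  $\Theta_0/\Theta_-$. In the left side of \eqref{eq:diag}, the factors
  $E(u(y-\hf),v(y+\hf))$ cancel, and what remains is
  $Y_{y+1/2}/Y_{y-1/2}$. This proves \eqref{eq:diag}.

  Let $\varphi'_{m+1}$ be the vector at time $m+1$ after the exchange. By
  Lemma~\ref{lem:phi}, the two sides of \eqref{eq:local} agree on
  $\varphi_{m+2}$, $\varphi_m$, $\varphi'_{m+1}$ and $\varphi_{m+1}$ in
  the cases $RR$, $LL$, $LR$ and $RL$ respectively. By \eqref{eq:biorth},
  the entries of each of these vectors are linearly independent functions.
  Both sides are tridiagonal, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fockZ}}

Sort the word by exchanging adjacent columns. By
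Proposition~\ref{prop:fockswap}, each exchange is a swap as long as its
box satisfies \eqref{eq:order}. At the first box that does not, we have
$T_0=\infty$, and so $Z=\infty$. If all boxes satisfy \eqref{eq:order},
then $Z$ is the product of the factors $T_0$.

When $i$ is exchanged with $j$, the columns to their left are the $+$
columns $k<i$ and the $-$ columns $k<j$. So $v(0)=\eta_i$ and
$u(0)=\eta_j$, which gives the prime forms in \eqref{eq:fockZ}. The theta
factor of $T_0$ is
$\theta_{i+1,j}\theta_{i,j+1}/(\theta_{i,j}\theta_{i+1,j+1})$, where
\[
 \theta_{i,j}=\theta\Bigl(\sum_{k<i,\,b_k=+}\eps_k(\xi_k-\eta_k)
 +\sum_{k<j,\,b_k=-}\eps_k(\xi_k-\eta_k)\Bigr).
\]
This factor equals $1$ if $(i,j)$ is not a box. Its product over all $i<j$
telescopes to
\[
 \frac{\theta_{\ell,r+1}}{\theta_{r+1,r+1}}
 \prod_{i=\ell}^r\frac{\theta_{i+1,i+1}}{\theta_{i,i+1}} .
\]
Now $\theta_{\ell,r+1}=\theta(P)$ and $\theta_{i,i}=\theta(F_i(0))$.
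Moreover, $\theta_{i,i+1}$ equals $\theta_{i,i}$ if $b_i=+$, and
$\theta_{i+1,i+1}$ if $b_i=-$. This gives \eqref{eq:fockZ}. \qed

\subsection{Proof of Theorem~\ref{thm:fockC}}

For $m'\ge m$ and $m'\le m$ respectively, define $J^+(m',m)$ and
$J^-(m',m)$ by
\begin{multline*}
 J^\pm(m',m)(y',y)=\frac1{(2i\pi)^2}\oint_{C_z}\oint_{C_w}
 \varphi_{m'}(y';w)\,\varphi^*_m(y;z)\\
 \times\frac{\theta(P+z-w)E_P(z)}{\theta(P)E(w,z)E_P(w)}\,dw\,dz .
\end{multline*}
Both loops enclose every $u_k$ and no $v_k$. The loop $C_z$ encloses the
$R-$ angles with $j\ge m$ and excludes the $L+$ angles with $i<m$. The
loop $C_w$ encloses the $L-$ angles with $j\ge m'$ and excludes the $R+$
angles with $i<m'$. The outer loop is $C_z$ for $J^+$, and $C_w$ for
$J^-$. By \eqref{eq:CH}, we must prove that $J^\pm=H^\pm$.

The poles in $w$ other than $w=z$ are read from
\begin{multline}\label{eq:poles}
 \bd(m',y')-P=U(y'-\hf-s_{m'}^-)-U(-s_{r+1}^-)-V(y'+\hf+s_{m'}^+)\\
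 +\sum_{i<m',\,b_i=+}\eps_i\xi_i-\sum_{j\ge m',\,b_j=-}\eps_j\xi_j ,
\end{multline}
and those in $z$ from the similar expression for $P-\bd^*(m,y)$. Our
conditions specify the position of every pole. So the integral is an
iterated sum of residues, and it does not depend on the choice of loops.

\emph{Existence of the loops.} Fix a time $k$. By \eqref{eq:order} and
\eqref{eq:sep}, there is an interval $[\rho,\rho']\subset I$ whose
interior contains the closure of the set of $u_y$ and the angles of the
$-$ columns $j\ge k$, and which avoids the closure of the set of $v_y$ and
the angles of the $+$ columns $i<k$. We describe a loop by the two points
where it crosses $I$.

For $m\le k\le m'$, let $C_w$ cross just left of $\inf u_y$ and at
$\rho'$. Let $C_z$ cross left of all angles and just right of $\rho'$. For
$m'\le k\le m$, let $C_z$ cross at $\rho$ and just right of $\sup u_y$.
Let $C_w$ cross just left of $\rho$ and just left of $\inf v_y$. In each
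case, the loops are valid for all pairs $(m',m)$ in the given range.

\emph{The relations \eqref{eq:H1}--\eqref{eq:H3}.} The two sides of each
relation in \eqref{eq:H1} can be written with the same loops. Take $k=m$
for the first relation and $k=m'$ for the second. Both relations then
follow from Lemma~\ref{lem:phi}.

For $m'=m=k$, we may use two close loops around $[\rho,\rho']$, nested in
either order. The difference $J^+-J^-$ is the integral of the residue at
$z=w$. This is \eqref{eq:biorth}, which proves \eqref{eq:H2}.

For $J^+(r+1,m)$ with $y'>0$, \eqref{eq:poles} shows that there is no pole
inside $C_w$. For $J^-(\ell,m)$ with $y'<0$, there is no pole outside
$C_w$, and we apply (F3) with $X'=P+z$. This proves \eqref{eq:H3}.

\emph{Sorted words.} By Proposition~\ref{prop:kernel}(2), it suffices to
check \eqref{eq:support}. Let $m'\le\mu$ and $y'\ll0$. By
\eqref{eq:poles}, the only possible pole outside $C_w$ is $w=z$, and it is
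outside only for $J^+$. By (F3), $J^-$ vanishes, and $J^+$ is a multiple
of
\begin{equation}\label{eq:single}
 \oint_{C_z}\varphi_{m'}(y';z)\,\varphi_m^*(y;z)\,dz .
\end{equation}
The poles of this integrand are among the $u_k$ and the $R-$ angles with
$m\le j<m'$. They all lie inside $C_z$, so the integral vanishes by (F3).

Now let $m'\ge\mu$ and $y'\gg0$. The only possible pole inside $C_w$ is
$w=z$, and it is inside only for $J^-$. We again get a multiple of
\eqref{eq:single}. Its poles are now among the $v_k$ and the $L+$ angles
with $m'\le i<m$. They all lie outside $C_z$, so the integral vanishes.

\emph{General words.} We use induction on the number of boxes. Exchange a
$+$ column $\mu-1$ with a $-$ column $\mu$. The new weighting still
satisfies \eqref{eq:order}, and the exchange is a swap by
Proposition~\ref{prop:fockswap}. For $m,m'\ne\mu$, it does not change
$H^\pm(m',m)$, by Proposition~\ref{prop:kernel}(1). It does not change
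$J^\pm(m',m)$ either, since the integrand and the conditions on the loops
are the same. By induction, $J^\pm=H^\pm$ at these times. Both kernels
satisfy \eqref{eq:H1} and \eqref{eq:H2}, so they agree everywhere by
Lemma~\ref{lem:middle}. \qed

\section{Periodic and arbitrary weights}\label{sec:general}

It remains to prove Theorem~\ref{thm:univ}. Each of its two parts rests on
a known parametrization theorem, which we state first.

\subsection{Periodic weights}

A \emph{zig-zag path} in a bipartite plane graph turns maximally left at
the vertices of one colour, and maximally right at the others. Two such
paths pass through each edge. The graph is \emph{minimal} if no zig-zag
path is closed or uses an edge twice, and no two of them visit two common
edges in the same order.

\begin{cited}[Fock \cite{Fock}, Boutillier--Cimasoni--de Tili\`ere
  \cite{BCT}, building on \cite{KO,GK}]\label{cited:fock}
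  Consider a minimal $\Z^2$-periodic graph with periodic positive weights.
  There are an M-curve, a vector $t\in\R^g$, and a periodic assignment of
  points of $A_0$ to the zig-zag paths, with the following properties.
  Paths with different asymptotic directions get different points, in the
  cyclic order of their directions. The weights are gauge equivalent to
  $|E(\lambda,\lambda')|/(\theta(F)\theta(F'))$. Here $\lambda,\lambda'$
  are the points of the two paths through the edge, and $F,F'$ are the
  divisors of the adjacent faces, related by $F'-F=\lambda-\lambda'$ with
  a fixed orientation convention.
\end{cited}

\begin{proof}[Proof of Theorem~\ref{thm:univ}(1)]
  Repeat $G$ and its weights horizontally, to get a doubly periodic graph.
  Label its edges by \eqref{eq:table}, with formal labels. Two edges that
  are consecutive around a vertex share the label given, up to sign, by
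  the difference between the divisors of that vertex and of the face
  between them. So the edges carrying a given label form a zig-zag path.

  By \eqref{eq:table}, the paths $u_y$ run to the right and the paths
  $v_y$ run to the left. The path $\xi_m$ stays in column $m$, and runs
  down if $a_m=L$ and up if $a_m=R$. Two paths of the same family share no
  edge. A path $\xi_m$ shares exactly one edge with each $u_y$ and each
  $v_y$. The paths $u_y$ and $v_{y'}$ visit their common edges in opposite
  orders. Hence the graph is minimal.

  The directions come in the cyclic order $R,u,L,v$, and
  Theorem~\ref{cited:fock} gives finitely many distinct angles in the same
  order. Cut $A_0$ just after the angles $v_y$ and choose the coordinate
  accordingly, so that \eqref{eq:sep} holds. The face divisors agree with
  the $F_m(n)$ up to a common sign and a common shift. Both can be
  absorbed in $t$, since the theta function is even.
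\end{proof}

\subsection{Arbitrary weights}

Consider a finite bipartite graph in a disc, with some \emph{marked} edges
that join an inner vertex to the boundary. For a set $\mathcal I$ of
marked edges, let $\Delta_{\mathcal I}$ be the total weight of the
matchings that cover all inner vertices and whose set of marked edges is
$\mathcal I$. Assume that these numbers are not all zero.

\begin{cited}[Postnikov \cite{Postnikov}; see \cite{Lam} for the
  formulation with matchings]\label{cited:post}
  After $\mathcal I$ is replaced by its symmetric difference with a fixed
  set, the $\Delta_{\mathcal I}$ are the Pl\"ucker coordinates of a point
  of a totally nonnegative Grassmannian. As the positive weights vary,
  this point ranges over a whole positroid cell, that is, over all the
  totally nonnegative points with a given set of nonzero coordinates. The
  cell is homeomorphic to some $\R^d$, and the map from weights to the
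  cell has a continuous right inverse.
\end{cited}

For a reduced graph, the map is a homeomorphism modulo gauge. Any graph is
brought to a reduced one by Postnikov's moves and reductions
\cite[Section~12]{Postnikov}. Each of them acts on the weights by a map
with a continuous right inverse, and this gives the last assertion.

\begin{proof}[Proof of Theorem~\ref{thm:univ}(2)]
  Make the horizontal weights equal to $1$. Let the \emph{upper part} of
  $\hG$ consist of the vertices with $y>N$, the diagonal edges at height
  $N$ being marked. Define $\Delta^+_{\mathcal I}$ as above, using
  matchings with finitely many diagonal edges. Define
  $\Delta^-_{\mathcal I}$ in the same way for the \emph{lower part}
  $y<-N$. The laws in the statement depend only on the weights $x_m(n)$
  with $|n|<N$ and on the vectors $\Delta^\pm$. By part (1) and
  Theorem~\ref{thm:fockZ}, it suffices to find a vertically periodic
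  weighting with the same such data. Its partition function is then
  finite, being a finite sum of finite terms.

  \emph{The vectors $\Delta^\pm$ are finite.} A configuration of the upper
  part consists of at most $r-\ell+1$ particle paths, each entering and
  leaving through a marked edge. In particular $\Delta^+_\emptyset=1$.
  Extend one such path horizontally at ordinate $N-\hf$. We get a covering
  with boundary states $\bv_N,\bv_N$, in which only the top particle
  moves. So the total weight of single paths is at most $Z_N(\bA)$, which
  is finite by \eqref{eq:Zn}. Hence $\Delta^+$ is finite. For $\Delta^-$,
  use the paths of holes and $Z_{-N}(\bA)$.

  \emph{Finite caps.} Choose $N'>N$ so large that every set $\mathcal I$
  realized in the upper part is realized within the \emph{cap} $N<y<N'$,
  and likewise in the lower part. Let $\mathcal P^+$ and $\mathcal P^-$ be
  the positroid cells of the two caps.

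  Consider any positive weighting for which $\Delta^+$ is finite. Then
  $\Delta^+$ is the limit of the vectors of larger and larger caps, so it
  lies in the totally nonnegative Grassmannian, which is closed. Its
  nonzero coordinates are those of the cap. Hence
  $\Delta^+\in\mathcal P^+$, and likewise $\Delta^-\in\mathcal P^-$.

  Identify $\mathcal P^+\times\mathcal P^-$ with a Euclidean space. Let
  $\mathbb B$ be a closed ball centred at the point
  $\zeta_0=(\Delta^+,\Delta^-)$ of our weighting $\nu$. By
  Theorem~\ref{cited:post}, each $\zeta\in\mathbb B$ is realized by
  weights on the two caps that depend continuously on $\zeta$. A gauge
  transformation keeps the horizontal weights equal to $1$.

  \emph{Closing up periodically.} For $\zeta\in\mathbb B$ and
  $0<\rho\le1$, define a weighting of period $2N'$. Use the weights of
  $\nu$ at the heights $|n|<N$, the cap weights of $\zeta$ at the heights
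  $N\le|n|<N'$, and the weight $\rho$ on every diagonal edge at height
  $N'$. Let $\Phi_\rho(\zeta)$ be the resulting pair
  $(\Delta^+,\Delta^-)$.

  Let $\Lambda\ge1$ bound all these weights, uniformly on $\mathbb B$.
  Suppose that a configuration of the upper or lower part uses diagonal
  edges at exactly $k$ of the heights congruent to $N'$ modulo $2N'$.
  Since its paths start at the marked edges, it stays within $k+1$
  periods. A configuration is determined by its diagonal edges, so these
  configurations have total weight at most
  \[
   (2\Lambda)^{2N'(r-\ell+1)(k+1)}\rho^k .
  \]
  The configurations with $k=0$ are those of the caps. Therefore, for
  small $\rho$, the map $\Phi_\rho$ is finite and continuous on
  $\mathbb B$. It takes its values in $\mathcal P^+\times\mathcal P^-$,
  and it tends uniformly to the identity as $\rho\to0$.

  For small $\rho$, the map $\zeta\mapsto\zeta_0+\zeta-\Phi_\rho(\zeta)$
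  thus sends $\mathbb B$ to itself. By Brouwer's theorem it has a fixed
  point $\zeta$, and $\Phi_\rho(\zeta)=\zeta_0$. The corresponding
  periodic weighting is the one we need.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have computed the partition function and the dimer correlations of a
rail yard graph for all positive weights and all fixed boundary states,
throughout the range where the model is defined. The formulas are
recursive in general. They are closed for Fock's weights, and every
weighting is locally of that type.

Several questions remain. The curve in Theorem~\ref{thm:univ}(2) depends
on the strip and is obtained by a fixed point argument. In view of
Remark~\ref{rem:sharp}, a global version would call for curves of infinite
genus. For infinitely many columns, we obtain the correlations only as
limits, as in Remark~\ref{rem:infinite}. We have not treated free or
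periodic boundary conditions. Finally, \eqref{eq:fockC} has the form used
for asymptotic analysis in \cite{BT,BBG}, and we expect it to give limit
shapes with gaseous regions for plane partitions and steep tilings with
periodic weights.

\end{document}
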